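# The monomial lattice beyond the first $p$ monomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb F=\mathbb F_q$ have characteristic $p$. Let $\Gamma=\mathrm{GL}_2(\mathbb F)$, with upper triangular subgroup $B$, diagonal torus $T$ and diagonal characters $\chi_1,\chi_2$. The group acts on the space $V_r$ of forms of degree $r$ in $R=\mathbb F[X,Y]$ by $F\mapsto F(aX+cY,bX+dY)$. Put
$$M_i=\langle\Gamma\cdot X^{r-i}Y^i\rangle=M_{r-i},\qquad S_i=M_0+\dots+M_i,\qquad S_{-1}=0.$$
The modules $M_i$, ordered by inclusion, form the *monomial lattice*.

### Known results

Over $\overline{\mathbb F}_p$, or when $q>r$, Doty [D] showed that the inclusions are governed by the carries in the base-$p$ addition $i+(r-i)$. This fails over a fixed finite field. For $q=p$, Glover [G] described $M_0$, and Bhattacharya and Ghate [BG] described $M_1$.

The strongest results I know are those of Ghate and Vangala [GV, 1.1–1.4], also for $q=p$. They show that $M_0\subseteq\dots\subseteq M_{p-1}$ and decide which of these modules coincide. For $p\ge3$ they find the structure and dimension of $M_i$ when $i\le p-1$ and $r\ge(i+1)(p+1)$, and they treat $M_p$. The recent application [BGV] uses the range $i\le p-1$. Over $\mathbb F_q$, Ghate and Pandey [GP] use the submodule generated by the highest monomial.

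### New results

We remove the restriction on the size of $i$. Write $n_k$ for the base-$p$ digits of $n$ and $\Sigma(n)$ for their sum. Write $l\preceq n$ if $l_k\le n_k$ for all $k$, and $l\prec n$ if also $l\ne n$. Define
$$d(n)=1+\#\{l \bmod (q-1):l\prec n\},$$
$$J(n)=\{n\}\cup\{j\prec n:\text{no other }l\prec n\text{ is congruent to }j \bmod (q-1)\}.$$
The *arithmetic weight* $w(N)$ is the least number of terms in an expression $N=\sum a_\nu p^{k_\nu}$ with integers $|a_\nu|<p$ and $k_\nu\ge0$ (see [CL]).

**Theorem A.** *Let $q$ be any prime power and $r=m+n$. Suppose that at least one of $w(m),w(n),w(r)$ exceeds $6q$.*

1. *$M_j\subseteq M_n$ if and only if $j$ or $r-j$ lies in $J(m)\cup J(n)$. Moreover, $M_j=M_n$ only for $j\in\{m,n\}$.*
2. *If $m\ne n$ and $d(n)\le d(m)$, then*
$$M_n\cong\operatorname{ind}_B^\Gamma\langle B\cdot X^mY^n\rangle,\qquad \dim M_n=(q+1)d(n).$$
*If $m=n$, then $M_n$ is induced from the action of the normalizer of $T$ on $\mathbb FX^nY^n$, and has dimension $q(q+1)/2$.*

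Reduction modulo $p^L$ shows that at most $(2pL)^W$ integers in $[0,p^L)$ have weight at most $W$. So the hypothesis holds with very few exceptions:

- For **every** $r$, Theorem A covers all but $O_q((\log r)^{6q})$ of the $r+1$ monomials.
- For all but $O_q((\log x)^{6q})$ degrees $r\le x$, it gives the **entire** monomial lattice and the structure of each member.

The bound $6q$ cannot be replaced by $2q-3$ (§6).

For $q=p$ the answer is especially simple. We have $d(n)=\min(\Sigma(n)+1,p)$. If $n=ap^k$ with $0\le a<p$, then $J(n)=\{0,p^k,\dots,ap^k\}$. For other $n$, the set $J(n)$ is $\{0,n\}$ if $\Sigma(n)<p$, and $\{n\}$ otherwise. If $m\ne n$ and $\Sigma(n)\le\Sigma(m)$, part 2 becomes
$$M_n\cong\begin{cases}\operatorname{ind}_B^\Gamma(\chi_1^m)\otimes V_{\Sigma(n)},&\Sigma(n)<p,\\ \operatorname{ind}_T^\Gamma(\chi_1^m\chi_2^n),&\Sigma(n)\ge p.\end{cases}\tag{1}$$

The second theorem has no exceptions. Let $q=p$. Since $S_i=M_i$ for $i\le p-1$, the filtration $(S_i)$ continues the chain of [GV] through all of $V_r$. These sums occur in the study of crystalline representations of arbitrary slope [A].

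Attach to each $m\ge0$ an integer $\tau$ and an interval $[a,b]\subseteq[0,p-1]$ by reading its digits from the left. For $m=0$, take $\tau=1-p$ and $a=b=p-1$. To pass from $m$ to $pm+c$, where $0\le c<p$, let $\hat c$ be the point of $[a,b]$ nearest to $c$, and put
$$\tau'=p\tau+(p-1)\hat c+2c,\qquad [a',b']=\begin{cases}[a-c,\ p-1-c],&c<a,\\ [0,\ p-1],&a\le c\le b,\\ [p-1-c,\ p-1-c+b],&c>b.\end{cases}\tag{2}$$
Leading zeros do not change the initial data.

**Theorem B.** *Let $q=p$ be any prime and $0\le i\le r$. Let $\tau,a,b$ be attached to $m=r-i$, and put $u=r-\tau$. Then*
$$S_i/S_{i-1}\cong\begin{cases}\operatorname{ind}_B^\Gamma(\chi_1^{r-i}\chi_2^i),&u<a,\\ V_{p-1-u}\otimes\det^i,&a\le u\le b,\\ 0,&u>b.\end{cases}$$

This gives the dimension and Jordan–Hölder factors of every $S_i$, and all equalities $S_j=S_i$. It therefore extends the equality criterion and dimension formulas of [GV], dropping all three conditions $i\le p-1$, $p\ge3$ and $r\ge(i+1)(p+1)$. For example, if $p=3$ and $r=14$, the quotients for $i=0,\dots,6$ have dimensions $4,4,1,3,0,0,3$.

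Finally, one case of Theorem A(1) needs no hypothesis.

**Theorem C.** *For all $q$ and all $r=m+n$, we have $M_0\subseteq M_n$ if and only if $0\in J(m)\cup J(n)$. For $q=p$, this means $\min(\Sigma(m),\Sigma(n))<p$.*

## 2. Two lemmas

Fix representatives $x=(x_1,x_2)$ for the points of $\mathbb P=\mathbb P^1(\mathbb F)$, including $0=(1,0)$ and $\infty=(0,1)$. The form $\ell_x=x_1Y-x_2X$ vanishes only at the point $x$. The module $M_n$ is spanned by
$$F_{s,t}=\ell_s^m\ell_t^n\qquad(s,t\in\mathbb P,\ s\ne t).$$
Call $A_s=\langle F_{s,t}:t\ne s\rangle$ a *row*. The group permutes the rows transitively, and $A_\infty=\langle B\cdot X^mY^n\rangle$.

**Lemma 1.** (a) *Each row has dimension $d(n)$. The monomials in $A_\infty$ are the $X^{r-j}Y^j$ with $j\in J(n)$. Those in $A_0$ are obtained by exchanging $X$ and $Y$.*

(b) *If $\Sigma(n)\ge q-1$, then $d(n)=q$, so any $q$ of the forms $\ell_t^n$ are linearly independent.*

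*Proof.* (a) The row $A_\infty$ is spanned by
$$X^m(Y+cX)^n=\sum_{l\preceq n}\binom nl c^{n-l}X^{r-l}Y^l\qquad(c\in\mathbb F).$$
These binomial coefficients are nonzero by Lucas' theorem. The functions $1,c,\dots,c^{q-1}$ on $\mathbb F$ are independent. Hence $A_\infty$ has a basis consisting of $X^mY^n$ and the nonempty sums $\sum\binom nlX^{r-l}Y^l$ over those $l\prec n$ in one class modulo $q-1$. These basis vectors have disjoint supports, which proves (a).

(b) Write $n$ as a sum of $\Sigma(n)$ powers of $p$ and discard one. Every subset sum $l$ of the others satisfies $l\prec n$. Each power is a unit modulo $q-1$, so adjoining it enlarges the set of residues of subset sums until all residues occur. Thus $q-2$ powers suffice. ∎

The next identity is a characteristic $p$ form of Bol's identity. Write $(\alpha)_e=\alpha(\alpha-1)\cdots(\alpha-e+1)$. For linear forms $\ell=\ell_XX+\ell_YY$ and $\ell'$, put $[\ell',\ell]=\ell'_X\ell_Y-\ell'_Y\ell_X$.

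**Lemma 2.** *Let $1\le e\le p-1$, and let $\alpha,\beta\ge0$ satisfy $\alpha+\beta=p+e-1$. If $e\le\alpha\le p-1$, then*
$$\partial_Y^e(\ell^\alpha\ell'^\beta)=(\alpha)_e\,[\ell',\ell]^e\,X^e\,\ell^{\alpha-e}\ell'^{\beta-e},$$
*and $(\alpha)_e\neq0$ in $\mathbb F$. For other $\alpha$, the derivative is zero.*

*Proof.* In the second case one exponent is at least $p$. The form is then a $p$-th power times a form of degree $e-1$, so $\partial_Y^e$ kills it.

In the first case, $\beta\equiv e-1-\alpha\pmod p$ gives $(\alpha)_j(\beta)_{e-j}=(-1)^{e-j}(\alpha)_e$ in $\mathbb F$. By Leibniz' rule, the derivative is
$$(\alpha)_e\,\ell^{\alpha-e}\ell'^{\beta-e}(\ell_Y\ell'-\ell'_Y\ell)^e.$$
Finally, $\ell_Y\ell'-\ell'_Y\ell=[\ell',\ell]X$. ∎

## 3. Proof of Theorem A

A *relation* for $(m,n)$ is an identity
$$\sum_{s\ne t}\mu(s,t)F_{s,t}=\lambda Z,\tag{3}$$
where $Z$ is a monomial and $\lambda\in\mathbb F$ may be zero. We shall write (3) in a tensor product and apply functionals to the factors to isolate its terms. Lemma 2 lets us create enough factors.

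### 3.1. Blocks

Let $\epsilon_k$ be the carry into position $k$ in the addition $m+n$. Thus $\epsilon_0=0$ and
$$m_k+n_k+\epsilon_k=r_k+p\epsilon_{k+1}.$$
Divide the positions into intervals, starting a new one at each $k$ with $\epsilon_k=0$. An interval containing a nonzero digit of $m$ or $n$ is a *block*.

For a block $C$, put $m^C=\sum_{k\in C}m_kp^k$, and define $n^C$ likewise. Call $C$ an *$m$-block* if $m^C>0$, and an *$n$-block* if $n^C>0$. Call it *pure* if only one of these holds. A block with several positions starts with $m_k+n_k\ge p$, so it is not pure.

Let $k$ be the first position of $C$, and let $E_C$ be the space of forms of degree $m^C+n^C$ lying in $\mathbb F[X^{p^k},Y^{p^k}]$. It contains $F^C_{s,t}=\ell_s^{m^C}\ell_t^{n^C}$. The $Y$-exponent of a monomial in $E_C$ has nonzero digits only in $C$. So multiplication $\bigotimes_CE_C\to V_r$ sends distinct tensors of monomials to distinct monomials. Consequently (3) gives
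$$\sum_{s\ne t}\mu(s,t)\bigotimes_CF^C_{s,t}=\lambda\bigotimes_CZ_C\tag{4}$$
for suitable monomials $Z_C$.

When blocks $C_0,\dots,C_q$ have been chosen, we multiply all other factors together into a *last factor* $F^*_{s,t}=\ell_s^{m^*}\ell_t^{n^*}$.

**Lemma 3.** *If there are $q+1$ pure $m$-blocks, then the sum of the rows is direct, and every monomial in $M_n$ lies in $A_0$ or $A_\infty$.*

*Proof.* Call these blocks $C_0,\dots,C_q$. The left side of (4) is
$$\sum_s\ell_s^{m^{C_0}}\otimes\dots\otimes\ell_s^{m^{C_q}}\otimes G_s,\qquad G_s=\sum_{t\neq s}\mu(s,t)F^*_{s,t}.$$
Suppose $G_x\ne0$. Evaluate the factors $C_1,\dots,C_q$ at the $q$ points other than $x$, one point for each factor. Apply to the last factor a functional that is nonzero on $G_x$. We obtain $\ell_x^{m^{C_0}}\in\mathbb F\lambda Z_{C_0}$.

Hence $\lambda\ne0$, the point $x$ is $0$ or $\infty$, and $Z_{C_0}$ determines $x$. Both assertions follow. ∎

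**Lemma 4.** *Suppose there are distinct $m$-blocks $C_0,\dots,C_q$ with $\Sigma(n^*)\ge q-1$. Consider a relation with $\mu\ne0$. If $m=n$, assume $\mu(s,t)\mu(t,s)=0$ for all $s,t$. Then $\lambda\ne0$, and the support of $\mu$ lies in one of*
$$\{(0,\infty),(\infty,0)\},\qquad\{0\}\times\mathbb P,\qquad\{\infty\}\times\mathbb P.$$
*If $m=n$, it lies in the first set.*

*Proof.* If one of the chosen blocks is pure, number it $C_1$. Otherwise, if one has $m^C\ne n^C$, number that one $C_1$.

Suppose $\mu(x,y)\ne0$. Evaluate the factors $C_2,\dots,C_q$ of (4) at the $q-1$ points other than $x,y$. The term $(x,y)$ survives, and all terms with $s\notin\{x,y\}$ vanish.

If $C_1$ is pure, evaluate that factor at $y$. Only terms with $s=x$ remain. Their last factors are independent by Lemma 1(b), so a functional on the last factor isolates $(x,y)$.

If no chosen block is pure, the evaluations have also killed all terms with $t\notin\{x,y\}$. Only $(x,y)$ and $(y,x)$ remain, and the second is absent when $m=n$. When $m\ne n$, either $m^{C_1}\ne n^{C_1}$ or $m^*\ne n^*$. The tensors $F^{C_1}\otimes F^*$ at the two pairs are then independent, so a functional again isolates $(x,y)$.

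In every case we obtain $F^{C_0}_{x,y}\in\mathbb F\lambda Z_{C_0}$, so $\lambda\ne0$. If $C_0$ is not pure, this forces $\{x,y\}=\{0,\infty\}$. If $C_0$ is pure, then $x\in\{0,\infty\}$ is determined by $Z_{C_0}$. There are no pure blocks when $m=n$. ∎

### 3.2. Breaking a carry

Suppose $\epsilon_k=0$ and $m_k+n_k\ge p$, and put $e=m_k+n_k-p+1$. *Breaking the carry at $k$* replaces $(m,n)$ by $(m-ep^k,n-ep^k)$. The digits at $k$ become $(p-1-n_k,p-1-m_k)$, whose sum is less than $p$. All other digits, and the difference $m-n$, are unchanged.

**Lemma 5.** *A relation for $(m,n)$ gives a relation for the new pair in which $\mu$ has the same support. If the original right side is zero, so is the new one.*

*Proof.* Define a linear map by $D(X^hY^l)=(l_k)_eX^hY^{l-ep^k}$, understood to be zero if $l_k<e$. If $\deg F_0<p^k$ and $H\in\mathbb F[X^{p^{k+1}},Y^{p^{k+1}}]$, then
$$D\bigl(F_0\,G(X^{p^k},Y^{p^k})\,H\bigr)=F_0\,(\partial_Y^eG)(X^{p^k},Y^{p^k})\,H.$$
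Since $\epsilon_k=0$, the form $F_{s,t}$ has such a factorization, using the digits below, at and above $k$. By Lemma 2, $DF_{s,t}$ is a nonzero multiple of
$$X^{ep^k}\ell_s^{m-ep^k}\ell_t^{n-ep^k}.$$
Apply $D$ to (3) and divide by $X^{ep^k}$. ∎

### 3.3. Finding enough blocks

**Lemma 6.** *Assume the hypothesis of Theorem A. After possibly exchanging $m$ and $n$, either Lemma 3 applies to $(m,n)$, or Lemma 4 applies to a pair obtained from it by breaking carries.*

*Proof.* Let $K\ge0$ be least such that one of $\lfloor m/p^K\rfloor$, $\lfloor n/p^K\rfloor$ has digit sum at most $q-2$. Write $N'=\lfloor N/p^K\rfloor$ for any $N$. We may assume $\Sigma(n')\le q-2$. Let $\rho$ be the number of pure $m$-blocks at positions $\ge K$.

*The high digits.* At each position that is not a pure $m$-block,
$$\mathbf 1_{r_k\ne0}+\epsilon_{k+1}\le n_k+\epsilon_k.$$
Indeed, if the right side is $0$, then $m_k=0$. If it is $1$, a carry forces $r_k=0$. Otherwise the inequality is trivial.

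Summing over $k\ge K$ shows that $r'$ has at most $\rho+q-1$ nonzero digits. Hence each of
$$n'+\epsilon_K,\qquad m'+\epsilon_K=r'-n',\qquad r'+\epsilon_K$$
has weight at most $\rho+2q-2$.

Call a position *idle* if $m_k=n_k=\epsilon_k=0$, or if $m_k=n_k=p-1$ and $\epsilon_k=1$. Call it *active* otherwise. For $N\in\{m,n,r\}$, telescoping gives
$$N=\sum_{k<K}(N_k+\epsilon_k-p\epsilon_{k+1})p^k+(N'+\epsilon_K)p^K.$$
Each coefficient in the sum lies in $[-p,p]$, so each term has weight at most one. The coefficient is zero at idle positions. Therefore
$$6q<\rho+2q-2+\#\{\text{active }k<K\}.\tag{5}$$
If $K=0$, this gives $\rho\ge q+1$, and Lemma 3 applies.

*The low digits.* Now let $K\ge1$ and $L=K-1$. By minimality,
$$\Sigma(\lfloor m/p^L\rfloor)\ge q-1,\qquad\Sigma(\lfloor n/p^L\rfloor)\ge q-1.\tag{6}$$
In particular $n_L\neq0$, so $L$ lies in a block.

Call a position *proper* if $(m_k,n_k)$ is neither $(0,0)$ nor $(p-1,p-1)$. Every active position lies in a block. It is proper unless it is the first or last position of that block, since interior positions have $\epsilon_k=\epsilon_{k+1}=1$.

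Select the following positions:

- all positions of each block that lies entirely below $L$ and has at least two proper positions;
- the positions below $L$ in the block containing $L$.

Go through them in increasing order, breaking the carry whenever $m_k+n_k\ge p$. Afterwards no selected position has an incoming or outgoing carry, and each selected proper position is a block by itself. The digits at positions $\ge L$ are unchanged. Carries there can only decrease, so the $\rho$ pure $m$-blocks remain pure $m$-blocks.

Let $\kappa_m$ and $\kappa_n$ count the $m$-blocks and $n$-blocks of the new pair below $L$. Consider an original block entirely below $L$, with $\pi$ proper positions.

- If $\pi\ge2$, it has at most $\pi+2\le2\pi$ active positions and contributes at least $\pi$ to $\kappa_m+\kappa_n$.
- If it consists of one position, it contributes at least one.
- Otherwise it has at most three active positions and contributes two, because it is not pure.

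If the block containing $L$ has $\pi$ proper positions below $L$, it contributes at least $\pi$ and has at most $\pi+2$ active positions $\le L$. Thus there are at most $2(\kappa_m+\kappa_n)+2$ active positions below $K$. By (5),
$$4q<\rho+2\kappa_m+2\kappa_n.$$
Hence $\rho+\kappa_m\ge q+1$ or $\kappa_n\ge q+1$.

In the first case, choose $q+1$ of the $m$-blocks counted by $\rho+\kappa_m$. None contains a nonzero digit of $n$ at a position $\ge L$, so (6) gives $\Sigma(n^*)\ge q-1$. In the second case, choose $q+1$ of the $n$-blocks below $L$, exchange $m$ and $n$, and use the other inequality in (6). ∎

### 3.4. Conclusion

The inclusions asserted in part 1 always hold, by Lemma 1(a) and the symmetry $M_j=M_{r-j}$. For the remaining assertions, order $m,n$ as in Lemma 6.

Suppose $m\ne n$. Lemmas 3–5 show that the sum of the rows is direct. They also show that every monomial in $M_n$ lies in $A_0$ or $A_\infty$, since a monomial in the span of $X^mY^n$ and $X^nY^m$ is one of these two. Lemma 1(a) now gives the inclusion criterion, and
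$$M_n=\bigoplus_sA_s\cong\operatorname{ind}_B^\Gamma A_\infty.$$
The module is also the sum of the $q+1$ rows for $(n,m)$, each of dimension $d(m)$. So $d(n)\le d(m)$, and in case of equality that sum is direct too. This proves part 2 for $m\neq n$.

If $j\in J(n)\setminus\{n\}$, the $B$-span of $X^{r-j}Y^j$ is a proper subspace of $A_\infty$. Hence $\dim M_j<\dim M_n$, which gives the assertion about equality.

If $m=n$, Lemmas 4 and 5 show that the products $\ell_s^n\ell_t^n$, indexed by unordered pairs, are independent. They also show that $X^nY^n$ is the only monomial in their span. This proves Theorem A. ∎

To deduce (1), let $q=p$ and $\nu=\Sigma(n)$. If $\nu<p$, the coefficients of $\ell_x^n$ and those of $\ell_x^\nu$ both span the forms of degree $\nu$ in $x$. So $\ell^\nu\mapsto\ell^n$ identifies $V_\nu$ with the span of the $\ell^n$. By dimension, $A_\infty\cong\chi_1^m\otimes V_\nu$, and induction to $\Gamma$ gives the first case. If $\nu\ge p$, the natural surjection $\operatorname{ind}_T^\Gamma(\chi_1^m\chi_2^n)\to M_n$ is bijective by dimension.

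## 4. Proof of Theorem B

Let $q=p$ and $I_m=(\ell_x^m:x\in\mathbb P)\subseteq R$. For $m=r-i$ we have $S_i=\sum_x\ell_x^mV_i$, so
$$S_i/S_{i-1}=(I_m/I_{m+1})_r.$$
We construct relations in these quotients digit by digit, and then count dimensions to show that there are no others. Rescaling colengths by Frobenius is familiar from the theory of syzygy gaps [H, T]. For $p=2$, the Hilbert function of $I_m=(X^m,Y^m,(X+Y)^m)$ is a case of Han's results [H].

### 4.1. The inductive statement

Let $\mathcal F$ be the space of functions $\mathbb P\to\mathbb F_p$. Let $P_u\subseteq\mathcal F$ consist of the restrictions of forms of degree $u$ to our representatives. Then $\dim P_u=u+1$ for $0\le u\le p$, and $P_p=\mathcal F$.

Choose linear forms $y_x$ with $y_x(x)=1$. Then $[y_x,\ell_x]=1$, and $G\equiv G(x)y_x^g\pmod{\ell_x}$ for $G\in V_g$. So for $r\ge m$ the map
$$\mathcal F\to(I_m/I_{m+1})_r,\qquad f\mapsto\sum_xf(x)\ell_x^my_x^{r-m}$$
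is onto. Call its kernel $N(m,r)$. Multiplication by linear forms gives
$$P_1\cdot N(m,r)\subseteq N(m,r+1).\tag{7}$$

We prove the following for every $m$, with its attached data $\tau,a,b$:
$$\tau+a\ge m,\qquad P_a\subseteq N(m,\tau+a),\qquad N(m,\tau+b+1)=\mathcal F,\tag{8}$$
$$\dim I_m/I_{m+1}=\Lambda(m):=(p+1)(\tau+a-m)+\sum_{u=a}^b(p-u).\tag{9}$$
By (7) and (8), the piece of degree $r=\tau+u\ge m$ has dimension at most $p+1$, $p-u$ or $0$ in the three cases of the theorem. These bounds sum to $\Lambda(m)$. Thus (8) implies $\dim I_m/I_{m+1}\le\Lambda(m)$, and (9) forces equality in every degree.

For $m=0$, the quotient is $\mathbb F_p$ in degree zero, and $\Lambda(0)=1$. Also $P_{p-1}\subseteq N(0,0)$, because a form $f$ of degree $p-1$ satisfies
$$\sum_{x\in\mathbb P}f(x)=-\sum_{x\in\mathbb F_p^2}f(x)=0.$$
So (8) and (9) hold for $m=0$. Assume them for $m$. We prove them for all $m'=pm+c$ with $0\le c<p$.

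### 4.2. Lifting relations

For $r\geq m$, call a family $(\Psi_x)_{x\in\mathbb P}$ in $V_g$ *admissible at level $r$* if
$$\sum_x\ell_x^{pm}y_x^{p(r-m)}\Psi_x\in I_{pm+p}.$$
Taking $p$-th powers shows that every family in $N(m,r)\otimes V_g$ is admissible at level $r$. So is $(y_x^p\Phi_x)$ for $\Phi\in N(m,r+1)\otimes V_{g-p}$.

If $\Psi$ is admissible at level $r$ and $g\ge c$, then
$$\Psi_x\equiv f(x)\ell_x^cy_x^{g-c}\pmod{\ell_x^{c+1}}\ \text{ for all }x\quad\Longrightarrow\quad f\in N(m',pr+g).\tag{10}$$
Here $pr+g\ge m'$, so the constructions below also prove $\tau'+a'\ge m'$.

**Step 1: the inclusion in (8) when $c\le b$.** Here $a'=\hat c-c$. For $f\in P_{a'}$, the family $f(x)\ell_x^c$ lies in $P_{\hat c}\otimes V_c$. By (7), it is admissible at level $\tau+\hat c$. Since $p(\tau+\hat c)+c=\tau'+a'$, (10) gives $P_{a'}\subseteq N(m',\tau'+a')$.

If $a\le c\le b$, then $[a',b']=[0,p-1]$. The last assertion of (8) then follows from (7) and $P_p=\mathcal F$.

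**Step 2: the last assertion of (8) when $c<a$.** Put $g=p+c-a$, so that $c<g<p$. We claim that
$$P_a\otimes V_g\to\bigoplus_{x\in\mathbb P}V_g/\ell_x^{c+1}V_{g-c-1}\tag{11}$$
is onto.

View an element of the kernel as a polynomial $\Psi(x_1,x_2;X,Y)$ of bidegree $(a,g)$. Take any partial derivative of order $c$ in $X,Y$, and substitute $(X,Y)=(x_1,x_2)$. The result is a form of degree $a+g-c=p$ that vanishes at all $p+1$ points of $\mathbb P$, so it is zero. Since $g<p$, Euler's identity gives the same conclusion for derivatives of lower order. As $c<p$, it follows that $(x_1Y-x_2X)^{c+1}$ divides $\Psi$.

The kernel therefore has dimension at most $(a-c)(g-c)$. The rank of (11) is at least
$$(a+1)(g+1)-(a-c)(g-c)=(c+1)(p+1),$$
which is the dimension of the target. This proves the claim.

Thus every $f\in\mathcal F$ occurs in (10) at level $\tau+a$. Since $p(\tau+a)+g=\tau'+b'+1$, we get $N(m',\tau'+b'+1)=\mathcal F$.

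**Step 3: the case $c>b$.** For every $f\in\mathcal F$, the family $f(x)\ell_x^c$ is admissible at level $\tau+b+1$. Since $p(\tau+b+1)+c=\tau'+b'+1$, this gives the last assertion of (8).

For the inclusion, put $e=c-b$ and $g=p+e-1$. By Lemma 2, the map $\delta=X^{-e}\partial_Y^e:V_g\to V_{p-1-e}$ satisfies
$$\delta(\ell_x^jy_x^{g-j})=\begin{cases}(j)_e\,\ell_x^{j-e}y_x^{p-1-j},&e\le j\le p-1,\\0,&\text{otherwise}.\end{cases}$$
In particular it is onto.

Let $H\in V_{p-1-c}$. The family $(\ell_x^bH)$ lies in $P_b\otimes V_{p-1-e}$, so there is $\Psi\in P_b\otimes V_g$ with $\delta\Psi_x=\ell_x^bH$. This $\Psi$ is admissible at level $\tau+b$. Write $\Psi_x=\sum_j\gamma_j(x)\ell_x^jy_x^{g-j}$. The formula for $\delta$ gives
$$\gamma_j(x)=0\quad(e\le j<c),\qquad\gamma_c(x)=H(x)/(c)_e.$$
The terms with $j<e$ are divisible by $y_x^p$. They form an admissible family at level $\tau+b$, because $N(m,\tau+b+1)=\mathcal F$. Subtract them and apply (10). Since $a'=p-1-c$ and $p(\tau+b)+g=\tau'+a'$, we obtain $P_{a'}\subseteq N(m',\tau'+a')$.

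This proves (8) for every $m'$.

### 4.3. Counting

Put $h(v)=v(v+1)/2$ and $\Delta=h(a)-h(p-1-b)$. Then
$$\Lambda(m)=(p+1)(\tau-m)+h(p)+\Delta.$$
From (2) we have $\sum_c(\hat c-c)=\Delta$ and
$$\tau'-m'=p(\tau-m)+(p-1)(\hat c-c)+pc.$$
If $\Delta'$ is the quantity attached to $m'$, then
$$\sum_c\Delta'=\sum_{c<a}\bigl(h(a-c)-h(c)\bigr)+\sum_{c>b}\bigl(h(p-1-c)-h(c-b)\bigr)=\Delta.$$
Therefore
$$\sum_c\Lambda(pm+c)=(p+1)\Bigl(p^2(\tau-m)+(p-1)\Delta+\tfrac{p^2(p-1)}2\Bigr)+p\,h(p)+\Delta=p^2\Lambda(m).$$

On the other hand, $R$ is free of rank $p^2$ over $\mathbb F_p[X^p,Y^p]$, and $I_{pm}$ is generated by the $p$-th powers of the generators of $I_m$. Hence $\dim R/I_{pm}=p^2\dim R/I_m$, and likewise for $m+1$. So
$$\sum_c\dim I_{pm+c}/I_{pm+c+1}=\dim I_{pm}/I_{pm+p}=p^2\Lambda(m).$$
Each summand is at most $\Lambda(pm+c)$, so equality holds for each $c$. This proves (9) and completes the induction.

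### 4.4. Identifying the modules

The class of $X^mY^i$ generates $S_i/S_{i-1}$, and $B$ acts on it by $\chi_1^m\chi_2^i$. So this module is a quotient of $\operatorname{ind}_B^\Gamma(\chi_1^m\chi_2^i)$.

We use two standard facts [GV, Lemmas 2.1 and 2.6]: this principal series has dimension $p+1$ and length two, and the irreducible $\Gamma$-modules are the $V_v\otimes\det^j$ with $0\le v\le p-1$. A quotient of dimension $p-u\in[1,p]$ is therefore some $V_{p-1-u}\otimes\det^j$. The character on its unique $B$-stable line gives $j\equiv i\pmod{p-1}$. ∎

## 5. Proof of Theorem C

Sufficiency follows from Lemma 1(a). Suppose $0\notin J(m)\cup J(n)$, so that $m,n>0$. Set $X=1$ and $Y=z$, and consider the Carlitz power sum
$$\sigma_n(z)=\sum_{c\in\mathbb F}(z+c)^n=-\sum_{\substack{0\prec l\preceq n\\(q-1)\mid l}}\binom nlz^{n-l}.$$
Since $0\notin J(n)$, it is nonconstant. Its degree is congruent to $n$ modulo $q-1$. The same holds for $\sigma_m$, with $m$ in place of $n$.

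Put $e=\deg\sigma_m+\deg\sigma_n$, and let $\phi(F)$ be the coefficient of $z^e$ in $\sum_{c\in\mathbb F}F(z+c)$. The value $\phi\bigl((z+s)^m(z+t)^n\bigr)$ is unchanged when $s,t$ are translated together. Scaling them by $\gamma\ne0$ multiplies it by $\gamma^{r-e}=1$. So it has one value $\alpha$ for $s=t$ and one value $\beta$ for $s\ne t$.

Summing over $t$ with $s=0$ shows that $\alpha+(q-1)\beta=\alpha-\beta$ is the leading coefficient of $\sigma_m\sigma_n$. Thus $\alpha\ne\beta$.

Moreover, $\phi$ kills $(z+s)^m$ and $(z+t)^n$, because $e$ exceeds both $\deg\sigma_m$ and $\deg\sigma_n$. Up to sign, these are the generators $F_{s,t}$ with one index at infinity, and they have degree less than $r$. Hence the functional
$$F\mapsto\phi(F)-\beta\cdot(\text{coefficient of }z^r\text{ in }F)$$
vanishes on $M_n$ and takes the value $\alpha-\beta\ne0$ on $z^r\in M_0$. ∎

## 6. The hypothesis of Theorem A

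**Its order in $q$ is optimal.** Split $2q-2$ distinct powers of $q$ into two sets of size $q-1$, with sums $m$ and $n$. The coefficients of $\ell_x^m$ and $\ell_x^n$ are forms of degree $q-1$ in $x$. So each of these two families spans at most $q$ dimensions, and $\dim M_n\le q^2$. But $d(m)=d(n)=q$, so the conclusion of Theorem A(2) fails.

There are $\gg_q(\log x)^{2q-2}$ such degrees $r\le x$. By the count in §1, some have $w(r)\ge2q-2$. Thus $6q$ cannot be replaced by $2q-3$.

**Digit sums cannot replace arithmetic weight.** Let $Q$ be a power of $q$ and $m=n=Q-1$. Writing $X$ as a combination of $\ell_s$ and $\ell_t$ shows that $XF_{s,t}$ lies in the span of the forms $X^Q\ell_x^{Q-1}$ and $Y^Q\ell_x^{Q-1}$. Hence $\dim M_n\le2q+2$, which is less than $q(q+1)/2$ for $q\ge5$. Yet $m$, $n$ and $r$ have arbitrarily large digit sums.

**What is not covered.** When all three weights are at most $6q$, Theorems B and C still apply, but they do not determine every individual $M_n$. I also do not treat the quotients $Q(i)$ of [GV] for $i\ge p$.
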